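\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\DeclareMathOperator{\Scl}{Scl}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathfrak{P}}

\begin{document}

\title{The Kaufmann-Schmerl Question\\ on Lofty Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaufmann and Schmerl proved in 1984 that a countable nonstandard model of
$\PA$ (Peano arithmetic) is lofty iff it has a recursively saturated simple
extension, and they later asked whether countability is needed. We show that
it is: every countable model of $\PA$ has an $\omega_1$-like lofty elementary
extension none of whose simple extensions is recursively saturated. This
settles Question~16 in the book of Kossak and Schmerl. We also locate the
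faulty step in a 2020 preprint that announces the opposite answer.
\end{abstract}

Kaufmann and Schmerl \cite{ks1} introduced loftiness, a weakening of recursive
saturation, to describe the models of $\PA$ that can be made recursively
saturated by adjoining one element. For countable models their description is
exact.\footnote{Throughout, extensions are elementary, and \emph{definable}
allows parameters. An extension of $\MM$ is \emph{simple} if it is generated
over $\MM$ by one element.}

\bigskip

\textsc{Theorem}: (Kaufmann-Schmerl \cite[Theorem~3.1]{ks1}) \emph{For a
countable nonstandard $\MM\models\PA$, these two conditions are equivalent$:$}

\smallskip

\emph{$(1)$ $\MM$ is lofty.}

\smallskip

\emph{$(2)$ Some simple extension of $\MM$ is recursively saturated.}

\bigskip

\noindent The implication $(2)\Longrightarrow(1)$ holds for uncountable models
too. Whether $(1)\Longrightarrow(2)$ does was asked in \cite{ks2}, and again
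in \cite[Chapter~12, Question~16]{ksbook}. By \cite[\S1]{ks2}, the
counterexamples, if there are any, are exactly the lofty models that are not
recursively saturated and are $\kappa$-like for some regular $\kappa$. In a
2020 preprint, Schmerl \cite[Theorem~1]{sch20} states that every
$\omega_1$-like lofty model is recursively saturated, and concludes that
$(1)\Longrightarrow(2)$ always holds. His key lemma \cite[Lemma~7]{sch20}
depends on the assertion that if bounds $d_0,\dots,d_k$ on quantifiers give
the right truth values to parameter-free sentences, then $d_1,\dots,d_k$ do so
for sentences with parameters below $d_0$. That assertion is false, as an
example at the end of this paper shows, and the proof cannot be repaired. We
prove in Theorem~7 that $(1)\Longrightarrow(2)$ fails for some $\omega_1$-like
model of each completion of $\PA$. No hypothesis beyond $\mathsf{ZFC}$ is used.

Our starting point is the idea with which Enayat and Schmerl \cite{es}
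corrected the proof of the Barwise-Schlipf theorem: use \cite[Lemma~2.4]{ks1}
to trade an omitted recursive type for a cut, and then exploit the fact that
induction forbids a definition of that cut. Here the undefinability of the cut
is what lets us keep it unfilled while we make the model lofty (Lemma~2(c)).
The closest earlier constructions are those of \cite[\S3]{ks2} and
\cite[Theorem~2.8]{sch15}, which give \emph{countable} lofty models that are
not recursively saturated. The latter also proceeds by leaving a cut unfilled,
and our full sets are relatives of the rich sets used in both. The new step is
to make the witnesses to loftiness satisfy the collection scheme (Lemmas~3
and~4), so that they survive in an $\omega_1$-like end extension.

\smallskip

We identify the finite sets and sequences of a model with their codes, which
we take to be unique, and write $\Scl$ for Skolem closure. A model is
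\textbf{$\kappa$-like} if it has cardinality $\kappa$ and each element has
fewer than $\kappa$ predecessors. A nonstandard $\MM\models\PA$ is
\textbf{lofty} if there is $e\in M$ such that, for every finitely realizable
recursive type $\Phi(x)$ with finitely many parameters, some coded set of size
at most $e$ contains a realization of each finite subset of $\Phi(x)$.
Equivalently (see \cite[Theorem~1.7]{ks2}), there is $e\in M$ such that
\begin{equation}
\text{for every $a\in M$ there is $b\in M$ with }
\Scl(a)\subseteq\{(b)_i:i<e\}. \tag{L}
\end{equation}
Indeed, if $a$ codes the parameters of $\Phi(x)$, then $\Scl(a)$ contains a
realization of each finite subset of $\Phi(x)$. Conversely, if $e$ is a
nonstandard witness to loftiness and $t_0,t_1,\dots$ recursively lists the
Skolem terms, then the type $\{(x)_n=t_n(a):n<\omega\}$ yields (L) with $e^2$
in place of $e$. A nonstandard $\MM$ is \textbf{uniformly $\omega$-lofty} if
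for every $a\in M$ there is $b\in M$ with
$\Scl(a)\subseteq\{(b)_i:i<\omega\}$ (see \cite[Definition~2.1]{sch15}). Such
a model satisfies (L) for every nonstandard $e$.

A \textbf{cut} of $\MM$ is a nonempty proper initial segment $I$ that is closed
under successor. An extension $\NN$ of $\MM$ \textbf{fills} $I$ if some element
of $N$ lies above every element of $I$ and below every element of
$M\setminus I$.

\bigskip

\textsc{Lemma 1}: \emph{Every countable $\MM_0\models\PA$ has a countable
extension $\MM$ with a cut $I$ that is filled by every recursively saturated
extension of $\MM$.}

\bigskip

\textit{Proof}. By compactness, some extension of $\MM_0$ has a nonstandard
element $a$ with $M_0=\{(a)_n:n<\omega\}$. Let $M=\Scl(a)$, so that
$\MM_0\preccurlyeq\MM$. The recursive type
\[
\Phi(x)=\{x<a\}\cup\{x\neq t(a): t\text{ is a Skolem term}\}
\]
is finitely realizable but not realized in $\MM$.

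We use \cite[Lemma~2.4]{ks1} in the form recorded in \cite{es}. It says that
if $\MM$ omits a finitely realizable recursive type containing a formula
$x<a$, then $\MM$ omits a recursive type
$\Gamma(x)=\{a_n\leq x\leq b_n:n<\omega\}$, where the $a_n$ and $b_n$ are
given by Skolem terms in a fixed finite set of parameters and
$a_n\leq a_{n+1}\leq b_{n+1}\leq b_n$. Let $I$ consist of the $y\in M$ such
that $y\leq a_n$ for some $n$. As $\Gamma(x)$ is omitted, the $a_n$ are not
eventually constant, and every element of $M\setminus I$ exceeds some $b_n$.
So $I$ is a cut, and every extension that realizes $\Gamma(x)$ fills it.
\hfill$\square$

\bigskip

For the next three lemmas, fix any countable $\MM\models\PA$ and any cut $I$ of
$\MM$. Gaifman's construction from a minimal type (\cite{gai}; see
\cite[Chapter~3]{ksbook}) gives an extension $\KK$, generated over $\MM$ by
elements $c_q$ ($q\in\QQ$), with the following properties. Here
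$K_q=\Scl(M\cup\{c_{q'}:q'\leq q\})$.

\begin{itemize}
\item[(K1)] $M$ and all the $K_q$ are initial segments of $\KK$. Each $c_q$
lies above $M$, and $c_r$ lies above $K_q$ when $q<r$.

\item[(K2)] Each automorphism $\pi$ of $(\QQ,<)$ induces an automorphism of
$\KK$, also denoted $\pi$, that fixes $M$ pointwise and sends each $c_q$ to
$c_{\pi(q)}$.
\end{itemize}

Borrowing a word from the set theory of the reals, we call a coded sequence
$s=\langle s(i):i<c\rangle$ a \textbf{$c$-slalom} if $s(i)\subseteq[0,c)$ and
$|s(i)|\leq i$ for all $i<c$. Let $S_q$ be the set of $c_q$-slaloms of $\KK$.
It is bounded and definable from $c_q$, so $S_q\subseteq K_q$. For a finite
nonempty $u\subseteq\QQ$, let $S_u=\prod_{q\in u}S_q$. For $A,s\in S_u$ we
write $A\subseteq s$ if $A_q(i)\subseteq s_q(i)$ for all $q\in u$ and $i<c_q$.
Unions are likewise formed coordinatewise.

Let $1\leq k<\omega$. Say that $A\in S_u$ is \textbf{$k$-thin} if
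$k\cdot|A_q(i)|\leq i$ for all $q\in u$ and $i<c_q$. The union of two $2k$-thin
elements is $k$-thin. A set $X\subseteq S_u$ that is definable in $\KK$ is
\textbf{$k$-full} if for every $k$-thin $A\in S_u$ there is $s\in X$ with
$A\subseteq s$. This is a first-order property, in $\KK$, of the parameters
that define $X$. Note that $S_u$ is $1$-full, and that a $k$-full set is
nonempty and is $l$-full whenever $k\leq l<\omega$. If $v$ is disjoint from
$u$, then $X$ is $k$-full iff $X\times S_v$ is.

\bigskip

\textsc{Lemma 2}: \emph{Let $X\subseteq S_u$ be $k$-full.}

\smallskip

\emph{$(a)$ If $X=X_0\cup X_1$, with $X_0,X_1$ definable, then $X_0$ or $X_1$
is $2k$-full.}

\smallskip

\emph{$(b)$ If $q\in u$, $a\in K$ and $a<c_q$, then the following set is
$2k$-full$:$}
\[
\{s\in X: a\in s_q(i)\text{ whenever }2k\leq i<c_q\}.
\]

\emph{$(c)$ If $f:X\to K$ is definable, then either $\{s\in X:f(s)\leq y\}$ is
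$2k$-full for some $y\in I$, or $\{s\in X:f(s)\geq y\}$ is $2k$-full for some
$y\in M\setminus I$.}

\bigskip

\textit{Proof}. (a) Otherwise there are $2k$-thin $A^0,A^1$ such that no member
of $X_j$ includes $A^j$. Then no member of $X$ includes the $k$-thin element
$A^0\cup A^1$.

\smallskip

(b) Given a $2k$-thin $A$, form $A'$ by adding $a$ to $A_q(i)$ whenever
$2k\leq i<c_q$. For these $i$ we have $k|A'_q(i)|\leq i/2+k\leq i$, so $A'$ is
$k$-thin. Any $s\in X$ that includes $A'$ includes $A$ and is in the displayed
set.

\smallskip

(c) Fix $m\in M\setminus I$, and let
\[
D=\big\{y\leq m:\{s\in X:f(s)\geq y\}\text{ is $2k$-full}\big\}.
\]
The set $D$ is definable in $\KK$, is bounded, and contains $0$. So it has a
greatest element $y$, and $y\in M$ by (K1). If $y\notin I$, then the second
alternative holds. If $y\in I$, then $y+1\leq m$, so
$\{s\in X:f(s)\geq y+1\}$ is not $2k$-full. The first alternative then holds
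by (a). \hfill$\square$

\bigskip

Part (a) does not allow us to make a bounded function constant, since the
function may have nonstandardly many values. What we can do is make it agree
with a copy of itself placed higher up. Below, $\pi X$ and $\pi f$ are the
images of a definable set $X$ and a definable function $f$ under the
automorphism $\pi$ of $\KK$.

\bigskip

\textsc{Lemma 3}: \emph{Let $u,v\subseteq\QQ$ be finite, with
$\max u=q<\min v$. Let $\pi$ be an automorphism of $(\QQ,<)$ that fixes every
$q'\leq q$ and has $\pi(\min v)>\max v$. If $X\subseteq S_u\times S_v$ is
$k$-full and $f:X\to[0,c_q)$ is definable, then}
\[
Y=\{(s,t,t'):(s,t)\in X,\ (s,t')\in\pi X,\ f(s,t)=(\pi f)(s,t')\}
\]
\emph{is a $2k$-full subset of $S_u\times S_v\times S_{\pi v}$.}

\bigskip

\textit{Proof}. The set $Y$ is definable, since $\pi X$ and $\pi f$ are. Let
$(A,B,B')\in S_u\times S_v\times S_{\pi v}$ be $2k$-thin. Then $\pi^{-1}(B')$
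is a $2k$-thin element of $S_v$, so $(A,B\cup\pi^{-1}(B'))$ is $k$-thin. Choose
$(s,t)\in X$ that includes it, and let $t'=\pi(t)$. Then $A\subseteq s$,
$B\subseteq t$ and $B'\subseteq t'$. The coordinates of $s$ and the value
$f(s,t)$ lie in $K_q$, which $\pi$ fixes pointwise. Therefore
$(s,t')=\pi(s,t)\in\pi X$ and $(\pi f)(s,t')=\pi(f(s,t))=f(s,t)$. So
$(s,t,t')\in Y$. \hfill$\square$

\bigskip

We now adjoin a generic $c_q$-slalom for each $q$. Take variables $z_q$
($q\in\QQ$). Call a formula over $\KK$, with free variables among the $z_q$
($q\in u$), \textbf{large} if the subset of $S_u$ that it defines is $k$-full
for some standard $k\geq1$. The choice of $u$ does not matter. Let $\PP$ be the
set of complete types over $\KK$, in all the variables $z_q$, that contain only
large formulas. It is a closed subset of the Stone space, so it is compact and
metrizable, with basic open sets $[\theta]=\{p\in\PP:\theta\in p\}$. If
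$\theta$ is large and $\psi_1,\dots,\psi_n$ are not, then by Lemma~2(a) the
formula $\theta\wedge\neg\psi_1\wedge\dots\wedge\neg\psi_n$ is large, and so is
satisfiable in $\KK$. Hence, by compactness,
\[
[\theta]\neq\varnothing\quad\text{iff}\quad\theta\text{ is large}.
\]
In particular, $\PP\neq\varnothing$.

For $p\in\PP$, let $\NN_p$ be the extension of $\KK$ generated by a realization
$\langle g_q:q\in\QQ\rangle$ of $p$, and let $C_p$ be the binary relation
$\{(c_q,g_q):q\in\QQ\}$. Each $g_q$ is a $c_q$-slalom of $\NN_p$, since the
formula $z_q\notin S_q$ is not large. A \textbf{name} is a Skolem term $\tau$
in the variables $z_q$, with parameters from $K$; its value in $\NN_p$ is
$\tau^p$. There are countably many names, and each element of $N_p$ is the
value of one. A finite nonempty $w\subseteq\QQ$ \textbf{supports} a name or a
formula if the free variables of the latter are among the $z_q$ ($q\in w$) and
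its parameters are in $\Scl(M\cup\{c_q:q\in w\})$. If $w$ supports $\tau$, then
the greatest value of $\tau$ on $S_w$ is in $K_{\max w}$. So
\begin{equation}
\tau^p<c_r\quad\text{whenever $w$ supports $\tau$ and }r>\max w. \tag{$*$}
\end{equation}
Thus the $c_q$ are cofinal in $\NN_p$.

\bigskip

\textsc{Lemma 4}: \emph{There is $p\in\PP$ with the following properties.}

\smallskip

\emph{$(a)$ If $q\in\QQ$, $a\in K$ and $a<c_q$, then there is $k<\omega$ such
that $\NN_p\models\forall i\,(k\leq i<c_q\rightarrow a\in g_q(i))$.}

\smallskip

\emph{$(b)$ $\NN_p$ does not fill $I$.}

\smallskip

\emph{$(c)$ If $q<r$ and $\varphi(x,y)$ is a parameter-free formula in the
language of $(\NN_p,C_p)$, then}
\[
(\NN_p,C_p)\models\forall x<c_q\,\big(\exists y\,\varphi(x,y)\rightarrow
\exists y<c_r\,\varphi(x,y)\big).
\]

\smallskip

\textit{Proof}. By the Baire category theorem, it is enough to show that each
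property holds for comeager many $p$. Lemma~2(b) shows that each of the
countably many instances of (a) holds on a dense open set. Lemma~2(c) shows
that, for each name $\tau$, there is a dense open set of $p$ for which
$\tau^p$ is at most some element of $I$ or at least some element of
$M\setminus I$. This takes care of (b).

We turn to (c). For a parameter-free formula $\psi(\bar x)$ of the expanded
language and names $\bar\tau$, let
\[
\|\psi(\bar\tau)\|=\{p\in\PP:(\NN_p,C_p)\models\psi(\bar\tau^p)\}.
\]
This set is Borel, by induction on $\psi$. Arithmetic formulas give clopen
sets, $\|C(\sigma,\tau)\|=\bigcup_q[\sigma=c_q\wedge\tau=z_q]$, and an
existential quantifier gives a union over all names.

An automorphism $\pi$ of $(\QQ,<)$ acts on names and on formulas over $\KK$: it
moves parameters as in (K2) and replaces $z_q$ by $z_{\pi(q)}$. This action
preserves largeness, so it induces a homeomorphism of $\PP$. The map
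$\tau^p\mapsto(\pi\tau)^{\pi p}$ is an isomorphism from $(\NN_p,C_p)$ onto
$(\NN_{\pi p},C_{\pi p})$. Hence
$\pi\|\psi(\bar\tau)\|=\|\psi(\pi\bar\tau)\|$.

If (c) fails for $p$, then $p$ belongs to one of the countably many sets
\[
E=\big\|\,\sigma<c_q\ \wedge\ \varphi(\sigma,\tau)\ \wedge\
\forall y<c_r\,\neg\varphi(\sigma,y)\,\big\|,
\]
where $q<r$ and $\sigma,\tau$ are names. Suppose that such an $E$ is not
meager. Being Borel, it is comeager in some nonempty $[\theta]$. Since
$[\theta]$ meets $E$, we may replace $\theta$ by $\theta\wedge\sigma<c_q$.
Choose a finite $w$ that contains $q,r$ and supports $\theta,\sigma,\tau$. Let
$u=\{q'\in w:q'\leq q\}$ and $v=w\setminus u$, so that $r\in v$. Choose an
automorphism $\pi$ of $(\QQ,<)$ that fixes every $q'\leq q$ and has
$\pi(\min v)>\max v$.

Apply Lemma~3 to the set $X\subseteq S_u\times S_v$ defined by $\theta$ and the
function $f$ defined on $X$ by $\sigma$. It shows that
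$\theta\wedge\pi\theta\wedge\sigma=\pi\sigma$ is large. Both $E$ and $\pi E$
are comeager in the nonempty open set
$[\theta\wedge\pi\theta\wedge\sigma=\pi\sigma]$, so this set contains some
$p\in E\cap\pi E$. Let $a=\sigma^p=(\pi\sigma)^p$. Since $p\in E$, we have
$(\NN_p,C_p)\models\varphi(a,\tau^p)$. Since $p\in\pi E$, we have
$(\NN_p,C_p)\models\forall y<c_{\pi(r)}\,\neg\varphi(a,y)$. But
$\pi(r)>\max w$, so $\tau^p<c_{\pi(r)}$ by $(*)$. This contradiction shows that
every such $E$ is meager. \hfill$\square$

\bigskip

The \emph{collection scheme} for a language containing $<$ consists of the
universal closures of all formulas of that language of the form
\[
\forall x<a\,\exists y\,\psi(x,y,\bar b)\ \rightarrow\
\exists d\,\forall x<a\,\exists y<d\,\psi(x,y,\bar b).
\]
We need the following theorem of Keisler (\cite{kei}; see also \cite{em}). If
a countable structure for a countable language is linearly ordered by $<$, has
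no last element, and satisfies the collection scheme, then it has an
$\omega_1$-like elementary end extension.\footnote{No induction in the expanded
language is required. Add to the elementary diagram a constant that exceeds
every element. Collection implies that each type
$\{x<a\}\cup\{x\neq b:b<a\}$ is locally omitted, so the Omitting Types Theorem
gives a countable proper elementary end extension. Now iterate $\omega_1$
times.}

\bigskip

\textsc{Theorem 5}: \emph{Let $\MM\models\PA$ be countable and let $I$ be a cut
of $\MM$. Then $\MM$ has an $\omega_1$-like, uniformly $\omega$-lofty extension
that does not fill $I$.}

\bigskip

\textit{Proof}. Take $p$ as in Lemma~4. The countable structure $(\NN_p,C_p)$
satisfies the collection scheme. For, given $\psi$, $a$ and $\bar b$, choose
$q$ so that $c_q$ exceeds the code of $\langle x,\bar b\rangle$ for every
$x<a$. By Lemma~4(c), any $c_r$ with $r>q$ then serves as $d$. So
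$(\NN_p,C_p)$ has an $\omega_1$-like elementary end extension $(\NN,C)$. An
element of $N$ that filled $I$ would belong to $N_p$, so there is none by
Lemma~4(b).

It remains to show that $\NN$ is uniformly $\omega$-lofty. In $(\NN_p,C_p)$ the
domain of $C_p$ is unbounded, and $g$ is a $c$-slalom whenever $C_p(c,g)$. Let
$t(x)$ be a parameter-free Skolem term and let $e\in N_p$ be nonstandard. If
$q<r$, then $t(c_q)\in K$ and $t(c_q)<c_r$. So by Lemma~4(a), $(\NN_p,C_p)$
satisfies
\begin{equation}
\forall c,g,c',g'\,\big(C(c,g)\wedge C(c',g')\wedge c<c'\wedge e<c'
\ \rightarrow\ t(c)\in g'(e)\big). \tag{$**$}
\end{equation}
All of these statements are first order, so they hold in $(\NN,C)$.

Let $a\in N$. Choose $(c,g),(c',g')\in C$ with $c$ nonstandard and $a<c<c'$.
For each Skolem term $t$, the statements $(**)$ show that $t(c)\in g'(e)$ for
every nonstandard $e\in N_p$ below $c'$. As $N_p$ is a nonstandard initial
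segment of $\NN$, the least $i$ with $t(c)\in g'(i)$ is standard. Thus
\[
\Scl(c)\subseteq\bigcup_{i<\omega}g'(i).
\]
Working in $\NN$, choose $b$ so that $(b)_{\langle i,j\rangle}=(h)_a$ whenever
$i<c'$ and $h$ is the $j$-th element of $g'(i)$. Let $t$ be any Skolem term.
The sequence $h=\langle t(x):x<c\rangle$ belongs to $\Scl(c)$, so it is the
$j$-th element of $g'(i)$ for some standard $i$. Since $|g'(i)|\leq i$, the
number $j$ is standard too, and $t(a)=(h)_a=(b)_{\langle i,j\rangle}$. Hence
$\Scl(a)\subseteq\{(b)_n:n<\omega\}$. \hfill$\square$

\bigskip

Part (a) of the next theorem is due to Kaufmann and Schmerl \cite[\S1]{ks2}.
We include a proof, modeled on \cite[Lemma~1.9]{ks2} as presented in
\cite[Lemma~6]{sch20}, because it completes our argument and also yields the
restriction on cardinals in part (b).

\bigskip

\textsc{Theorem 6}: \emph{Let $\kappa$ be regular and uncountable, and let
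$\MM\models\PA$ be $\kappa$-like and lofty, but not recursively saturated.}

\smallskip

\emph{$(a)$ No simple extension of $\MM$ is recursively saturated.}

\smallskip

\emph{$(b)$ $\kappa=\lambda^+$ for some infinite cardinal $\lambda$ with
$\lambda<\lambda^{\aleph_0}$.}

\bigskip

\textit{Proof}. Every subset of $M$ of cardinality less than $\kappa$ is
bounded. Take the $\Sigma_0$ formulas to be the bounded ones and the
$\Sigma_{n+1}$ formulas to be those of the form $\exists y\,\neg\psi$ with
$\psi$ in $\Sigma_n$. We identify the sentences of $\MM$, which may contain
numerals for elements of $M$, with their G\"odel numbers. For $n<\omega$, use
the partial truth definition for $\Sigma_n$ to let $T_n(c)$ be the coded set of
true $\Sigma_n$ sentences that are at most $c$. Then
$\langle T_n(x):n<\omega\rangle$ is a recursive sequence of Skolem terms.

\smallskip

\emph{For all large enough $c$, the sequence $\langle T_n(c):n<\omega\rangle$
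is not coded in $\MM$}: Let $\{\varphi_n(x,a):n<\omega\}$ be a recursive type
that is finitely realizable but not realized, where $\varphi_n$ is
$\Sigma_{l(n)}$ and $l$ is recursive. Choose $b$ so that each finite subset is
realized below $b$. The sentences $\varphi_n(m,a)$, for $n<\omega$ and $m<b$,
form a bounded set. Suppose that $c$ bounds them and that $(z)_n=T_n(c)$ for
all $n<\omega$. Then for every standard $n$,
\[
\MM\models\exists m<b\ \forall j\leq n\ \big(\varphi_j(m,a)\in(z)_{l(j)}\big).
\]
By overspill this holds for a nonstandard $n$, and the resulting $m$ realizes
the type, a contradiction.

\smallskip

Choose $c_\alpha$ ($\alpha<\kappa$), all large enough in this sense, so that
$c_\beta$ lies above $\Scl(c_\alpha)$ when $\alpha<\beta$. Take a nonstandard
$e$ as in (L), and choose $b_\alpha$ with
$\Scl(c_\alpha)\subseteq\{(b_\alpha)_i:i<e\}$. Define
$\rho_\alpha:\omega\to[0,e)$ by letting $\rho_\alpha(n)$ be the least $i$ with
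$(b_\alpha)_i=T_n(c_\alpha)$.

\smallskip

\emph{If $\alpha<\beta$, there is a coded $G_{\alpha\beta}:[0,e)^2\to[0,e)$
such that}
\begin{equation}
\rho_\alpha(n+1)=G_{\alpha\beta}(n,\rho_\beta(n))
\quad\text{for all }n<\omega. \tag{$\dagger$}
\end{equation}
To see this, define $F(n,z)$ in $\MM$ to be the set of $\Sigma_{n+1}$ sentences
$\exists y\,\neg\psi(y)\leq c_\alpha$ such that, for some $m$, the sentence
$\psi(m)$ is at most $c_\beta$ and is not in $z$. Fix a standard $n$. The
sentences $\psi(m)$ given by least witnesses $m$ to the members of
$T_{n+1}(c_\alpha)$ have a bound in $\Scl(c_\alpha)$, so they lie below
$c_\beta$. Hence $F(n,T_n(c_\beta))=T_{n+1}(c_\alpha)$. Now let
$G_{\alpha\beta}(n,i)$ be the least $j<e$ with
$(b_\alpha)_j=F(n,(b_\beta)_i)$, or $0$ if there is none.

\smallskip

\emph{The $\rho_\alpha$ are distinct}: If $\alpha<\beta$ and
$\rho_\alpha=\rho_\beta$, then $(\dagger)$ is a recursion for $\rho_\alpha$
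that can be carried out in $\MM$, starting from $\rho_\alpha(0)$. So
$\rho_\alpha$ is coded, and hence so is
$\langle T_n(c_\alpha):n<\omega\rangle$, contrary to the choice of $c_\alpha$.

\smallskip

(a) Suppose that $N=\Scl(M\cup\{a\})$ and that $\NN$ is recursively saturated.
If $a$ were above $M$, then $\Scl(a)$ would be cofinal in $\NN$, which
recursive saturation forbids. So $a<m$ for some $m\in M$. Let $d\in M$ exceed
the codes of all functions from $[0,e)$ to $[0,e)$. By recursive saturation,
each $\rho_\alpha$ is the restriction to $\omega$ of such a function in $\NN$.
So $d$ has at least $\kappa$ predecessors in $\NN$. However, each of them has
the form $h(a)$ for some $h:[0,m)\to[0,d)$ coded in $\MM$, and there are fewer
than $\kappa$ such $h$.

\smallskip

(b) Let $\lambda$ be the cardinality of the set of functions from $[0,e)^2$ to
$[0,e)$ that are coded in $\MM$. Then $\lambda<\kappa$, and the infinite set
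$[0,e)$ has cardinality at most $\lambda$. Since the $\rho_\alpha$ are
distinct, $\kappa\leq\lambda^{\aleph_0}$. For fixed $\beta$, equation
$(\dagger)$ shows that the pair $(\rho_\alpha(0),G_{\alpha\beta})$ determines
$\rho_\alpha$, and therefore determines $\alpha<\beta$. So $|\beta|\leq\lambda$
for every $\beta<\kappa$, whence $\kappa=\lambda^+$. \hfill$\square$

\bigskip

\textsc{Theorem 7}: \emph{Every countable model of $\PA$ has an
$\omega_1$-like, uniformly $\omega$-lofty extension $\NN$ such that neither
$\NN$ nor any simple extension of $\NN$ is recursively saturated. In
particular, $(1)\Longrightarrow(2)$ fails for some model of each consistent
completion of $\PA$.}

\bigskip

\textit{Proof}. Extend the given model to $\MM$, with a cut $I$, as in Lemma~1.
Let $\NN$ be the extension of $\MM$ given by Theorem~5. It does not fill $I$,
so it is not recursively saturated. Now apply Theorem~6(a) to $\NN$.
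\hfill$\square$

\bigskip

Four comments remain.

\smallskip

The first concerns \cite{sch20}. There a tuple
$\langle d_0,\dots,d_{k-1}\rangle$ is called \emph{$m$-fast} if bounding the
successive unbounded quantifiers of a $\Sigma_k$ sentence with parameters below
$m$ by $d_0,\dots,d_{k-1}$ never changes its truth value. It is inferred from
\cite[Proposition~5]{sch20} that if this tuple is $0$-fast, then
$\langle d_1,\dots,d_{k-1}\rangle$ is $d_0$-fast. That inference is used in the
last paragraph of the proof of \cite[Lemma~7]{sch20}, and it already fails for
$k=2$. Express ``program $x$ halts'' in the usual way as
$\exists y\,\theta(x,y)$, where $\theta$ is bounded and $y$ bounds the
computation. Let $B(n)$ be the least $z$ such that every halting $x<n$ has a
witness $y\leq z$. This busy beaver function eventually exceeds every recursive
function. In a model of true arithmetic, let $d_0$ be nonstandard and let
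$d_1=B(d_0)-1$. Consider a parameter-free sentence
$\exists x\forall y\,\varphi$ with $\varphi$ bounded. If it is true, then it
has a standard witness, so $\exists x\leq d_0\,\forall y\leq d_1\,\varphi$
holds. If it is false, then the least $z$ with
$\forall x\leq n\,\exists y\leq z\,\neg\varphi$ is a recursive function of $n$.
Its value at $d_0$ is at most $d_1$, so the bounded sentence is false as well.
Thus $\langle d_0,d_1\rangle$ is $0$-fast. But $\langle d_1\rangle$ is not
$d_0$-fast, since some halting $x<d_0$ has no witness $y\leq d_1$.

\smallskip

Second, the passage from a type to a cut in Lemma~1 cannot be skipped, because
Theorem~5 becomes false if a bounded recursive type is put in place of the cut.
The type $\Phi(x)$ in the proof of Lemma~1 is itself realized in every
uniformly $\omega$-lofty extension of $\MM$. If
$\Scl(a)\subseteq\{(b)_i:i<\omega\}$, then any $x<a$ outside
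$\{(b)_i:i<a-1\}$ realizes it.

\smallskip

Third, Theorem~5 can be used to keep a given set out of the standard system.
Suppose that $\MM$ is countable, $d\in M$ is nonstandard, and
$Z\subseteq\omega$ is not coded in $\MM$. For $n<\omega$, the $d$-digit binary
numbers whose first $n$ digits follow the characteristic function of $Z$ form
an interval. These intervals are nested and have no common point in $\MM$. They
determine a cut as in Lemma~1, and every extension that codes $Z$ fills it.
Taking $\MM$ to be a countable proper conservative extension of the standard
model, we get an $\omega_1$-like, uniformly $\omega$-lofty model of true
arithmetic that does not code its own theory.

\smallskip

Finally, Theorem~6(b) and the characterization in \cite[\S1]{ks2} show that
every counterexample to $(1)\Longrightarrow(2)$ has cardinality $\lambda^+$ for
some $\lambda<\lambda^{\aleph_0}$. So, under the Continuum Hypothesis,
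$\aleph_1$ is the only cardinal up to and including $\aleph_\omega$ in which
there is a counterexample. We do not know whether there can be a counterexample
of cardinality greater than $\aleph_1$.

\begin{thebibliography}{9}

\bibitem{em} Ali Enayat and Shahram Mohsenipour, Model theory of the regularity
and reflection schemes, Arch. Math. Logic \textbf{47} (2008), 447--464.

\bibitem{es} Ali Enayat and James H.~Schmerl, The Barwise-Schlipf theorem,
Proc. Amer. Math. Soc. \textbf{149} (2021), 413--416.

\bibitem{gai} Haim Gaifman, Models and types of Peano's arithmetic, Ann. Math.
Logic \textbf{9} (1976), 223--306.

\bibitem{ks1} Matt Kaufmann and James H.~Schmerl, Saturation and simple
extensions of models of Peano arithmetic, Ann. Pure Appl. Logic \textbf{27}
(1984), 109--136.

\bibitem{ks2} Matt Kaufmann and James H.~Schmerl, Remarks on weak notions of
saturation in models of Peano arithmetic, J. Symbolic Logic \textbf{52} (1987),
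129--148.

\bibitem{kei} H.~Jerome Keisler, \emph{Model theory for infinitary logic},
North-Holland, Amsterdam, 1971.

\bibitem{ksbook} Roman Kossak and James H.~Schmerl, \emph{The structure of
models of Peano arithmetic}, Oxford Logic Guides \textbf{50}, Clarendon Press,
Oxford, 2006.

\bibitem{sch15} James H.~Schmerl, Automorphism groups of countable
arithmetically saturated models of Peano arithmetic, J. Symbolic Logic
\textbf{80} (2015), 1411--1434; arXiv:1311.0772.

\bibitem{sch20} James H.~Schmerl, Lofty models of Peano arithmetic, preprint
dated February 18, 2020, arXiv:2002.06639.

\end{thebibliography}

\end{document}
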